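\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\der}{\mathrm{der}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
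\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[One-Step Vertical Distribution Relations]{One-Step Vertical Distribution Relations for Unitary Special Cycles in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove vertical distribution relations for the Gan--Gross--Prasad cycles on Shimura varieties for $\bU(n+1)\times\bU(n)$ which involve only the trace between two consecutive layers of an anticyclotomic tower. They hold for every $n$ and at every split, inert or ramified prime at which the cycles have unbounded conductor, and we determine their minimal order. At an inert prime they give a presentation of the module of special cycles. For $n=2$ we show that the relation stated by Boumasmoud, Brooks and Jetchev cannot hold for irreducible cycles, and we replace it by a five-term relation for a difference of two cycles.
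\end{abstract}

\maketitle

\section{Introduction}
Let $x_m$ be the Heegner point of conductor $p^m$ on a modular curve of level prime to $p$, and write $\Tr_{m',m}$ for the trace from the $m'$-th to the $m$-th layer of the tower of ring class fields. The Iwasawa theory of these points \cite{PR} starts from the relation
\begin{equation}\label{eq:heegner}
\Tr_{m+1,m}x_{m+1}=T_p\,x_m-x_{m-1},\qquad m\ge 1.
\end{equation}
We call it a \emph{one-step} relation: a single trace of the new point is expressed by the earlier points.

Boumasmoud, Brooks and Jetchev \cite[Thm.~1.2]{BBJ} state a one-step relation with seven terms for the cycles of Gan, Gross and Prasad \cite{GGP} on a Shimura threefold for $\bU(3)\times\bU(2)$, at an inert prime and for large $m$. Later work treats $\bU(n+1)\times\bU(n)$ at unramified primes. Loeffler \cite{Loe} constructs norm-compatible families at Iwahori level. At hyperspecial level, the method of Boumasmoud's thesis \cite{Bou19}, developed further by Zhao \cite[\S4, \S5.2]{Zha}, gives relations of the shape
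\begin{equation}\label{eq:full}
\sum_{j=0}^{r}Q_j\Tr_{m+r-j,m}\xi_{m+r-j}=0
\end{equation}
with Hecke operators $Q_j$. Here every cycle is traced down to the lowest layer. A one-step relation implies a relation \eqref{eq:full}, but it also constrains the characters of conductor between $m+1$ and $m+r-1$, which \eqref{eq:full} does not see.

This article proves one-step relations for every $n$, at split, inert and ramified primes. They are identities between cycles with integer coefficients. It also shows that the statement of \cite{BBJ} needs a correction.

\subsection{Main theorem}
Let $E/F$ be a CM extension and $n\ge1$. Let $W\subset V$ be hermitian spaces of signatures $(n-1,1)$ and $(n,1)$ at one real place of $F$, and positive definite at the others. Put $\bG=\mathrm{Res}_{F/\Q}(\bU(V)\times\bU(W))$, and let $\bH$ be the diagonal copy of $\mathrm{Res}_{F/\Q}\bU(W)$. Let $\tau\mid p$ be a finite place of $F$ with residue cardinality $q$; we allow $p=2$. Fix a sufficiently small level $K^\tau$ and an element $g^\tau$ away from $\tau$.

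Suppose that $\bU(V)$ and $\bU(W)$ are quasi-split at $\tau$. Section~\ref{sec:local} defines a special maximal compact subgroup $K$ at $\tau$ and an integer $m_0\ge1$. \emph{If $\tau$ is unramified in $E$, then $K$ is hyperspecial and $m_0=1$.} For inert $\tau$ there is a second conjugacy class $K'$ of hyperspecial subgroups, and we work on $\Sh_K\sqcup\Sh_{K'}$; otherwise we work on $\Sh_K$. Let $\cH$ be the ring of Hecke correspondences at $\tau$ on this variety, and let $M$ be the free abelian group on the irreducible special cycles with component $g^\tau$ away from $\tau$. Section~\ref{sec:sv} defines abelian extensions $L_0\subset L_1\subset\cdots$ of $E$, with $L_0$ unramified at $\tau$ and
\[
\Gal(L_m/L_0)\simeq\cO_{E_\tau}^\times/(\cO_{F_\tau}+\tau^m\cO_{E_\tau})^\times .
\]
Write $M_m\subset M$ for the cycles defined over $L_m$, and $\Gamma=\varprojlim\Gal(L_m/L_0)$.

The Satake transform embeds $\cH$ in a ring of Laurent polynomials, with image the invariants of the relative Weyl group $\Omega$. The order of $\Omega$ is
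\[
d=n!\,(n+1)!\quad(\tau\text{ split}),\qquad d=2^n\lfloor n/2\rfloor!\,\lceil n/2\rceil!\quad(\tau\text{ not split}).
\]
Let $\alpha$ be the monomial attached to the half-sum of the positive coroots, and $\alpha_w$ ($w\in\Omega$) its conjugates; see Section~\ref{subsec:poly}. Set
\[
Q(X)=\prod_{w}(1-\alpha_wX),\qquad S_k=\frac{\sum_w\sgn(w)\alpha_w^{k+1}}{\sum_w\sgn(w)\alpha_w},\qquad S(X)=\sum_{k\ge0}S_kX^k,
\]
and define $A_j$, $C_j$, $D_j$ by
\[
\frac1S=1-\sum_{j\ge1}q^{j-1}A_jX^j,\qquad Q=1-\sum_{j=1}^dq^{j-1}C_jX^j,\qquad \frac1{QS}=\sum_{j\ge0}q^jD_jX^j .
\]

\begin{thm}\label{thm:main}
The operators $A_j$, $C_j$, $D_j$ belong to $\cH$. There are irreducible special cycles $\xi_m$, $m\ge m_0$, with the following properties.
\begin{enumerate}[(i)]
\item The cycle $\xi_m$ has field of definition $L_m$.
\item For every $m\ge m_0$,
\[
\Tr_{m+1,m}\xi_{m+1}\equiv\sum_{j=1}^{m+1-m_0}A_j\,\xi_{m+1-j}\pmod{M_{m_0-1}}.
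\]
\item Put $y_m=\xi_m+D_1\xi_{m-1}+\dots+D_{m-m_0}\xi_{m_0}$, and $y_m=0$ for $m<m_0$. For every $m\ge m_0$,
\[
\Tr_{m+1,m}y_{m+1}\equiv C_1y_m+\dots+C_d\,y_{m+1-d}\pmod{M_{m_0-1}}.
\]
\item There are a nonzero $\Delta\in\cH$ and cycles $z_m\equiv\Delta y_m\pmod{M_{m_0-1}}$, whose field of definition over $L_0$ is $L_m$, such that for every $m\ge m_0+d-1$
\[
\Tr_{m+1,m}z_{m+1}=C_1z_m+\dots+C_d\,z_{m+1-d}.
\]
\end{enumerate}
\end{thm}

For $n=1$ one has $QS=1$, and (ii) and (iii) both take the shape \eqref{eq:heegner}. At an inert prime, (ii) accounts for every linear relation between the Hecke and Galois translates of the cycles $\xi_m$, and these generate all special cycles.

\begin{thm}\label{thm:pres}
Let $\tau$ be inert, and let $\xi_0\in M_0$ be the special cycle with trivial component at $\tau$. There are unique $A'_m\in\cH$ such that
\begin{equation}\label{eq:pres}
\Tr_{m+1,m}\xi_{m+1}=A_1\xi_m+\dots+A_m\xi_1+A'_m\xi_0\qquad\text{for all }m\ge0 .
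\end{equation}
The $\cH[\Gamma]$-module $M$ is generated by $\xi_0,\xi_1,\dots$. The relations \eqref{eq:pres}, together with the rationality of $\xi_m$ over $L_m$, are defining relations.
\end{thm}

Neither the hypothesis nor the order $d$ in Theorem~\ref{thm:main} can be improved.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(i)]
\item If $\bU(V)$ or $\bU(W)$ is not quasi-split at $\tau$, then the special cycles of any fixed level have bounded conductor at $\tau$.
\item In the quasi-split case, let $y'_m\in M_m$, $P_1,\dots,P_r\in\cH$ and $c\ge1$ be such that, for all large $m$,
\[
y'_m\equiv\xi_m\pmod{M_{m-1}},\qquad \Tr_{m+1,m}y'_{m+1}\equiv\sum_{j=1}^rP_j\,y'_{m+1-j}\pmod{M_{c-1}}.
\]
Then $r\ge d$.
\end{enumerate}
\end{thm}

Finally let $n=2$ and let $\tau$ be inert, as in \cite{BBJ}. The $\Gamma$-orbits of irreducible cycles in $M$ have representatives $Z(a,j)$, $a,j\ge0$, of conductor $\min(a,j)$, defined in Section~\ref{sec:three}. Our $\xi_m$ is $Z(m,m)$, and the cycles of \cite{BBJ} are conjugate to $Z(m,2m)$. If $t_{1,0}$, $t_{0,1}$ are the adjacency operators of \cite{BBJ}, put $T_V=t_{1,0}-q+1$. Let $T_W$ be the correspondence between $\Sh_K$ and $\Sh_{K'}$ given by adjacency in the tree of $W$, so that $T_W^2=t_{0,1}+q+1$.

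\begin{thm}\label{thm:three}
Let $n=2$ and let $\tau$ be inert.
\begin{enumerate}[(i)]
\item The cycles $z_m=Z(m+2,m)-q^3Z(m,m+2)$ satisfy, for all $m\ge4$,
\[
\Tr_{m+1,m}z_{m+1}=T_VT_Wz_m-(T_V^2+q^3T_W^2-2q^4)z_{m-1}+q^3T_VT_Wz_{m-2}-q^7z_{m-3}.
\]
\item Let $\zeta_m$ be a nonzero rational multiple of an irreducible special cycle on $\Sh_K$ of conductor $m$ at $\tau$. If $P_0,\dots,P_r\in\cH$ and
\[
\Tr_{m+1,m}(P_0\zeta_{m+1}+P_1\zeta_m+\dots+P_r\zeta_{m+1-r})=0
\]
for all large $m$, then all $P_j$ vanish.
\item In Theorem~\ref{thm:sharp}(ii), the second congruence cannot be an equality for all large $m$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (ii) shows that \cite[Thm.~1.2]{BBJ}, in the arXiv version, is not correct as stated. The gap is that the predecessor operators used there do not preserve the ``balanced'' elements. In \cite{BBJ} the Hecke algebra acts by formal sums over cosets, which need not agree with the action by correspondences \cite{Sha}. The two differ by a rescaling of the irreducible cycles (Section~\ref{subsec:heckecycles}), so (ii) covers both. Part (iii) explains why Theorem~\ref{thm:main} offers a choice between an error term and a multiplier $\Delta$.
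\end{rem}

\begin{rem}
For inert $\tau$, the cycle $z_m$ lies on $\Sh_K$ or on $\Sh_{K'}$ as $m$ is even or odd. To stay on $\Sh_K$, take a nonzero operator $A$ exchanging the two varieties, for instance $A_1$. Then the cycles $A^mz_m$ satisfy the relation of Theorem~\ref{thm:main}(iv) with coefficients $A^jC_j$.
\end{rem}

\subsection{Strategy of proof}
For a character $\chi$ of $\Gamma$ of conductor $m$, we prove that the $\chi$-components of the cycles satisfy
\[
(\Tr_{m+k,m}\xi_{m+k})^\chi=S_k\,\xi_m^\chi\qquad(k\ge0).
\]
This is a Casselman--Shalika formula for cycles. Given this formula, the relations follow from congruences between the $S_k$.

To prove it we attach a cycle to an alcove, in such a way that the conductor drops on all the walls of the alcove through one special vertex. Its $\chi$-component then transforms by the sign character of the finite Hecke algebra. The passage from Iwahori--Hecke operators to traces is the open orbit argument of \cite{Loe,Bou19,Zha}. The use of the sign character comes from the theory of Whittaker models; see \cite{CS,Luo}. At split primes, the analytic counterpart of our formula is the local Birch lemma of \cite{KMS,Jan}.

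Sections~\ref{sec:sv} and~\ref{sec:local} describe the cycles and their conductors, and Section~\ref{sec:hecke} proves the formula above. The theorems are deduced in Sections~\ref{sec:proof} and~\ref{sec:three}. Section~\ref{sec:norm} gives the resulting norm-compatible families.

\section{Unitary Shimura Varieties}\label{sec:sv}

\subsection{Special cycles}
Write $G$ and $H$ for the components of $\bG(\A_f)$ and $\bH(\A_f)$ at $\tau$, and $\bZ$ for the centre of $\bG$; note that $\bH\cap\bZ=1$. Let $E^1$ be the group of elements of norm one. We assume that $K^\tau$ lies in a principal congruence subgroup whose level is an integer $\ge3$ prime to $p$. We use this through the following fact:
\begin{equation}\label{eq:neat}
\text{a unit in $E^1$ that is congruent to $1$ modulo this level equals $1$.}
\end{equation}
Indeed, such a unit is a root of unity.

Let $\mathcal X$ be the product of the spaces of negative lines in $V$ and $W$ at the distinguished place, and $\mathcal Y\subset\mathcal X$ the diagonal copy of the second factor. For $K\subset G$ compact open, $\Sh_K$ is the Shimura variety over $E$ of level $KK^\tau$. The irreducible special cycles on it are the images of $\mathcal Y\times\{g\}$ for $g\in\bG(\A_f)$. They are in bijection with
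\begin{equation}\label{eq:param}
\bH(\Q)\bZ(\Q)\backslash\bG(\A_f)/KK^\tau ;
\end{equation}
see \cite[\S2.3]{Jet} and \cite{Bou21a}. By strong approximation, $\bH^{\der}(\A_f)$ acts trivially on this set. For $g\in G$ let $Z(g)$ be the cycle attached to $(g,g^\tau)$. These cycles span $M$.

\subsection{Galois action on cycles}\label{subsec:galois}
By the reciprocity law (\emph{loc.\ cit.}), the Artin symbol of an id\`ele $s$ of $E$ acts on \eqref{eq:param} as any $h\in\bH(\A_f)$ with $\det h=\bar s/s$. Let $\varpi$ be a uniformizer of $\cO=\cO_{F_\tau}$, and put
\[
\Gamma_m=\{\bar z/z: z\in(\cO+\varpi^m\cO_{E_\tau})^\times\},\qquad U^\tau=\det\bigl(\bH(\A_f^\tau)\cap g^\tau K^\tau(g^\tau)^{-1}\bigr).
\]
Let $L_m$ be the class field of the group of id\`eles $s$ with $\bar s/s\in E^1\Gamma_mU^\tau$. By \eqref{eq:neat} we have $\Gal(L_m/L_0)=\Gamma_0/\Gamma_m$, so $\Gamma=\Gamma_0$ and $M_m=M^{\Gamma_m}$. The map $\Tr_{m',m}$ is the sum over $\Gamma_m/\Gamma_{m'}$, and $[\Gamma_m:\Gamma_{m+1}]=q$ for $m\ge1$.

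If $h\in\bH(\A_f)$ fixes a class in \eqref{eq:param}, the element of $\bZ(\Q)$ involved is trivial by \eqref{eq:neat}. Hence $h$ fixes $Z(g)$ if and only if
\begin{equation}\label{eq:field}
\det h\in E^1\cdot\det(H\cap gKg^{-1})\cdot U^\tau .
\end{equation}

The \emph{conductor} of a cycle, or of a character $\chi$ of $\Gamma$, is the least $m\ge0$ such that $\Gamma_m$ acts trivially. We write $v^\chi$ for the $\chi$-component of a vector $v$. Thus $v\in M$ lies in $M_{c-1}$ if and only if $v^\chi=0$ for all $\chi$ of conductor $\ge c$.

\subsection{Hecke action on cycles}\label{subsec:heckecycles}
Identify an irreducible special cycle with the characteristic function of its class in \eqref{eq:param}, in the spirit of \cite{CFL}. The maps between the varieties $\Sh_K$ are finite \'etale. So pull-back of cycles is inclusion of function spaces, push-forward is the trace, and Hecke correspondences act by right convolution.

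We have $Z(g)=Z(g')$ if and only if $g'\in\Sigma gK$, where $\Sigma$ consists of the $\tau$-components of those elements of $\bH(\Q)\bZ(\Q)\bH^{\der}(\A_f)$ that lie in $g^\tau K^\tau(g^\tau)^{-1}$ away from $\tau$. The determinant on $\bH$ and the two coordinates of $\bZ$ embed $\Sigma/H^{\der}$ in $(E^1)^3$. By \eqref{eq:neat}, any of these coordinates which is a unit at $\tau$ equals $1$. Consequently, summation over $\Sigma/H^{\der}$ defines a map
\[
\pi\colon C_c(H^{\der}\backslash G/K,\Z)\longrightarrow M,\qquad 1_{H^{\der}gK}\longmapsto Z(g),
\]
which commutes with Hecke operators and with $\Gamma\subset H/H^{\der}$. It is bijective unless $\tau$ splits.

Rescaling $1_{H^{\der}gK}$ by the volume of $H^{\der}\cap gKg^{-1}$ turns it into the integral of $1_{gK}$ over $H^{\der}$. On these rescaled functions, convolution is the sum over cosets used in \cite{BBJ}.

\section{Local groups and conductors}\label{sec:local}
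From now on $G$ is quasi-split, except in the proof of Theorem~\ref{thm:sharp}(i). ``Unramified'' means that $\tau$ is split or inert.

\subsection{Two flags in general position}
After scaling the form, $V_\tau$ has an orthogonal basis $e_1,\dots,e_{n+1}$ with $\pair{e_i}{e_i}=(-1)^i$ and $W_\tau=V_n$, where $V_k$ is the span of $e_1,\dots,e_k$. This follows from Witt cancellation, since the space of even dimension is split. In the unramified case this basis gives smooth models of $G$ and $H$ over $\cO$, and all constructions below are made over $\cO$.

Put $f_i=e_i+e_{i+1}$ for $1\le i\le n$, and $f_{n+1}=e_{n+1}$. For $i\le n$, the pairing $\pair{f_i}{f_j}$ is $\pm1$ if $|i-j|=1$ and $0$ otherwise. Choose an isotropic $f_i^*$ in the span of $e_i,e_{i+1}$ with $\pair{f_i}{f_i^*}=1$. Then
\[
f_n,f_{n-2},\dots,f_{n-2}^*,f_n^*\qquad\text{and}\qquad f_{n-1},f_{n-3},\dots,f_{n-3}^*,f_{n-1}^*
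\]
are Witt bases of $V_\tau$ and $W_\tau$, once $e_1$ is inserted in the middle for the space of odd dimension. Let $T$ be the diagonal torus. For $1\le k\le n$ let $\cF_k$ be the span of the $f_i$ with $k\le i\le n$ and $i\equiv k\bmod2$. An element of $G$ acts on $f_k$ and $\cF_k$ through $\bU(V)$ if $k\equiv n\bmod 2$, and through $\bU(W)$ otherwise. Let $\bar B$ be the Borel subgroup stabilizing all $\cF_k$, and $N$ the unipotent radical of the opposite Borel subgroup containing $T$.

For a simple reflection $s\in\Omega$, let $\bar P_s\supset\bar B$ be the corresponding parabolic subgroup, $U_s\subset N$ the root group, and $\fg_s\subset\Lie U_s$ the simple root space. Then $\bar P_s$ stabilizes all $\cF_j$ but one, say $\cF_k$. If $\tau$ splits and $k\ge2$, there are two such $s$, and $\bar P_s$ also stabilizes $\epsilon\cF_k$ for one of the two nontrivial idempotents $\epsilon\in E_\tau$. We have $\fg_s=\Lie U_s$ unless $k=2$ and $\tau$ is not split.

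Let $t=t_Vt_W$ be the pair of diagonal similitudes in which each entry is $\varpi$ times the preceding one, normalized to fix $e_1$ in the odd-dimensional space and $f_1$ in the even-dimensional one. The similitude factors are $1$ and $\varpi$. If $\tau$ is not inert, choose $\varpi$ to be a norm and rescale so that $t\in G$; put $G^+=G$. If $\tau$ is inert, let $G^+=G\sqcup Gt$ be the group generated by $G$ and $t$, modulo the scalar $\varpi$ on the even-dimensional space.

Let $T_0$ be the maximal compact subgroup of $T$, and $\Lambda=\langle T,t\rangle/T_0$. We use the same letter for an element of $\Lambda$ and a lift. Let $v_s(\lambda)$ be the valuation of the simple root at $\lambda$, normalized by $v_s(t)=1$. Call $\lambda$ \emph{dominant} if all $v_s(\lambda)\ge0$, and \emph{strictly dominant} if all $v_s(\lambda)>0$.

\subsection{The determinant on the open orbit}
If $h\in H\cap\bar B$ fixes $e_{k+1},\dots,e_{n+1}$, then $hf_k\in\cF_k\cap(e_{k+1}+V_k)=\{f_k\}$, so $h$ fixes $e_k$. Thus $H\cap\bar B=1$ as a group scheme. Since $\dim H=n^2=\dim N$, the product map $H\times\bar B\to G$ is an open immersion. For $u\in N$ in its image write
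\[
u=h(u)\,b(u),\qquad\varphi(u)=\det h(u).
\]
Let $E_\tau^-$ be the line of elements of trace zero, and $\fl=\{\bar y-y:y\in\cO_{E_\tau}\}$. Let $\ell\colon N\to E_\tau^-$ be the composite of $N\to\bigoplus_s\fg_s$ with the differential $d\varphi$ at $1$. Conjugation by $t$ multiplies an absolute root coordinate of height $j$ by $\varpi^j$. Hence
\begin{equation}\label{eq:taylor}
\varphi(t^mut^{-m})=1+\varpi^m\ell(u)+O(\varpi^{2m})
\end{equation}
uniformly on compact subsets of $N$. In the unramified case the error lies in $\varpi^{2m}\cO_{E_\tau}$ for all $u\in N(\cO)$ and $m\ge1$.

\begin{lem}\label{lem:generic}
For every $s$, the map $\ell$ is nonzero on $U_s$. In the unramified case, $\ell(U_s(\cO))=\fl$ and $\det\bigl((H\cap\bar P_s)(\cO)\bigr)=\Gamma$.
\end{lem}

\begin{proof}
We first exhibit a torus $\{h_z\}$ in $H\cap\bar P_s$. Let $k$ be attached to $s$ as above. If $k=1$, let $h_z$ multiply $e_1$ by $z\in E^1_\tau$ and fix the other $e_i$.

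If $k\ge3$, put $f'=f_{k-2}$. If $k=2$, put $f'=f_1^*$ when $\tau$ is not split, and $f'=\epsilon e_2+\bar\epsilon e_1$ when it is. In each case $f_{k-1}$ and $f'$ are isotropic and span a hyperbolic plane in $V_k$. Let $h_z$ multiply them by $z$ and $\bar z^{-1}$, and fix their orthogonal complement. Then $h_z$ fixes $\cF_j$ pointwise for $j>k$. It preserves every totally isotropic subspace containing $f_{k-1}$ or $f'$, hence $\cF_j$ for $j<k$. If $\tau$ splits we impose $\bar\epsilon z=\bar\epsilon$; then $h_z$ fixes $\epsilon f_k$, because $\epsilon\pair{f_k}{f'}=0$. So $h_z\in\bar P_s$, and $\det h_z=z/\bar z$. This proves the last assertion.

Projection modulo $\Lie\bar B$ identifies $\Lie(H\cap\bar P_s)$ with $\Lie U_s$, and the trace with $d\varphi$. The torus above shows that $d\varphi\ne0$ on $\Lie U_s$. It remains to treat $k=2$ with $\tau$ not split, where $\fg_s$ is a hyperplane in $\Lie U_s$. Let $\iota$ generate $\fl$, and let $Y(v)=\iota\pair v{f_1}f_1$. Then $Y\in\Lie(H\cap\bar P_s)$ has trace zero. Also $\pair{Yf_2}{f_2}\ne0$, so $Y\notin\fg_s+\Lie\bar B$. Hence the kernel of $d\varphi$ is not $\fg_s$.

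In the unramified case the same argument applies modulo $\varpi$, which gives $\ell(U_s(\cO))=\fl$.
\end{proof}

\subsection{Compact-open subgroups}
In the unramified case let $K=G(\cO)$. In the ramified case consider the Bruhat--Tits filtration of $U_s$. Its images under $\ell$ are $\cO$-lattices in $E_\tau^-$. Every lattice occurs, since $t$ shifts the filtration and multiplies $\ell$ by $\varpi$. So there is a jump at which the image drops from $\fl$ to $\varpi\fl$. The corresponding walls, one for each $s$, meet in a special vertex of the apartment of $T$. Let $K$ be its stabilizer.

Let $I=(N\cap I)(\bar B\cap K)$ be the fixator of the alcove at this vertex that lies in the dominant chamber, and put $J_s=I\cup IsI\subset K$. In all cases
\begin{equation}\label{eq:ell}
\ell(U_s\cap K)=\fl,\qquad\ell(N\cap I)\subset\varpi\fl .
\end{equation}
If $\lambda$ is dominant, then $\lambda^{-1}(\bar B\cap K)\lambda\subset K$. If it is strictly dominant, then $\lambda(N\cap K)\lambda^{-1}\subset I$. Put
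\[
I_m=t^{m-1}It^{1-m},\qquad N_m=N\cap I_m .
\]

For inert $\tau$ let $K'=tKt^{-1}$, and for $g\in G$ let $Z(gt)$ be the cycle on $\Sh_{K'}$ attached to $g$. With this convention Section~\ref{sec:sv} holds for $G^+$, and $\cH=C_c(K\backslash G^+/K,\Z)$ in all cases.

\begin{lem}\label{lem:level}
There is $m_0\ge1$, equal to $1$ in the unramified case, such that for all $m\ge m_0$ and all $s$:
\begin{enumerate}[(i)]
\item every $u\in N_m$ lies in $H\bar B$, with $b(u)\in K$ and $\varphi(u)\in\Gamma_m$;
\item $\varphi(t^m(U_s\cap K)t^{-m})$ maps onto $\Gamma_m/\Gamma_{m+1}$;
\item $\det(H\cap t^{m-1}J_st^{1-m})$ contains representatives of $\Gamma_{m-1}/\Gamma_m$.
\end{enumerate}
\end{lem}

\begin{proof}
In the unramified case $\Gamma_m=E_\tau^1\cap(1+\varpi^m\cO_{E_\tau})$ for $m\ge1$. An element $u\in N_m$ is congruent to $1$ modulo $\varpi^m$, hence so are $h(u)$ and $b(u)$. This gives (i), and (ii) follows from \eqref{eq:taylor} and \eqref{eq:ell}. In the ramified case $\Gamma_m=\exp(\varpi^m\fl)$ for large $m$, and $N_m$ shrinks to $1$. So \eqref{eq:taylor} and \eqref{eq:ell} give (i) and (ii) for large $m$.

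For $u$ as in (ii), $h(u)=ub(u)^{-1}$ lies in $t^mJ_st^{-m}$. Thus (ii) for $m$ implies (iii) for $m+1$. In the unramified case, (iii) for $m=1$ follows from Lemma~\ref{lem:generic}.
\end{proof}

\subsection{Stabilizers}
Call $\lambda$ \emph{deep} if $t^{1-m_0}\lambda$ is strictly dominant. For $1\le k\le n$ consider the left $H$-invariant function
\[
\Theta_k(g)=\det\bigl(\pair{gf_i}{gf_{j+1}}\bigr)_{i,j},\qquad k\le i,j\le n,\quad i\equiv j\equiv k\bmod 2 .
\]
At $g=1$ the matrix is triangular, and $\Theta_k(1)=\pm1$.

\begin{lem}\label{lem:stab}
After increasing $m_0$ in the ramified case, the following holds. If $\lambda,\lambda'$ are deep, $h\in H$ and $h\lambda'K=\lambda K$, then $\lambda=\lambda'$ in $\Lambda$, and $h=h(u')$ for some $u'\in\lambda(N\cap K)\lambda^{-1}$.
\end{lem}

\begin{proof}
Choose lifts with the same similitude factors and write $h\lambda'=\lambda g$ with $g\in K$. Let $\mu_k(g)$ be the principal minor of $g$ on $\cF_k$ in the Witt basis, and put $\mu_{n+1}=1$. Expanding the exterior powers in the Witt bases gives
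\[
\frac{\Theta_k(\lambda')}{\Theta_k(\lambda)}=\frac{\Theta_k(\lambda g)}{\Theta_k(\lambda)}=\mu_k(g)\overline{\mu_{k+1}(g)}+\text{error},
\]
where each term of the error has the value of a positive root at $\lambda$ as a factor. The error lies in $\varpi\cO_{E_\tau}$ in the unramified case, and tends to $0$ uniformly as $m_0\to\infty$ in the ramified case.

So the left side is integral, respectively bounded. By symmetry so is its inverse. Hence the $\mu_k(g)$ are units, respectively bounded away from $0$. It follows that $g=ub$ with $b\in\bar B$, and with $u$ in $N(\cO)$, respectively in a fixed compact subset of $N$. Lemma~\ref{lem:level}(i) then applies to $u'=\lambda u\lambda^{-1}$, provided $m_0$ has been increased enough in the ramified case.

From $h=u'\cdot\lambda b\lambda'^{-1}$ we get $h=h(u')$ and $b=\lambda^{-1}b(u')^{-1}\lambda'$. Thus
\[
g=u\lambda^{-1}\lambda'\cdot\lambda'^{-1}b(u')^{-1}\lambda' .
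\]
The last factor is in $K$. Therefore $u\lambda^{-1}\lambda'\in K\cap NT=(N\cap K)T_0$.
\end{proof}

\begin{cor}\label{cor:cond}
Let $m\ge m_0$.
\begin{enumerate}[(i)]
\item $I_m=(H\cap I_m)(\bar B\cap I_m)$. If $t^{1-m}\lambda$ is strictly dominant, then $H\cap\lambda K\lambda^{-1}\subset I_m$.
\item $\det(H\cap I_m)=\det(H\cap t^mKt^{-m})=\Gamma_m$.
\item If $\tau$ is unramified and $\lambda$ is dominant, then $\det(H\cap\lambda K\lambda^{-1})=\Gamma_c$ with $c=\min_sv_s(\lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $I_m=N_m(\bar B\cap I_m)$ and $\bar B\cap K\subset I_m$. So the two lemmas give $H\cap I_m=h(N_m)$, and $H\cap\lambda K\lambda^{-1}=h(\lambda(N\cap K)\lambda^{-1})$ for deep $\lambda$. This proves (i).

The compact groups in (ii) lie in $\Gamma_m$. By Lemma~\ref{lem:level}(ii) they contain representatives of $\Gamma_{m'}/\Gamma_{m'+1}$ for all $m'\ge m$, so they equal $\Gamma_m$. The same argument, with an $s$ such that $v_s(\lambda)=c$, proves (iii) for $c\ge1$. If $v_s(\lambda)=0$, then $\bar P_s(\cO)\subset\lambda K\lambda^{-1}$, and Lemma~\ref{lem:generic} applies.
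\end{proof}

\section{Hecke operators and Iwahori--Hecke operators}\label{sec:hecke}

\subsection{The Hecke polynomial}\label{subsec:poly}
Write $x^\lambda$ for the basis of $\Z[\Lambda]$. Let $\delta$ be the character of $\Lambda$ with $\delta(\lambda)=[N\cap K:\lambda(N\cap K)\lambda^{-1}]$ for dominant $\lambda$. Let $\Omega$ act on $\C[\Lambda]$ by permuting the elements $\delta(\lambda)^{-1/2}x^\lambda$. For dominant $\lambda$, the conjugates of $x^\lambda$ lie in $\Z[\Lambda]$. We use the following standard parts of the Bernstein presentation and the Satake isomorphism \cite{Lus,Ros,Bou21b}.
\begin{itemize}
\item There is an algebra map $\theta\colon\C[\Lambda]\to C_c(I\backslash G^+/I)$ with $\theta(x^\lambda)=1_{I\lambda I}$ for dominant $\lambda$. Here $I$ has volume one.
\item If $f$ is fixed by $s$, then $\theta(f)$ commutes with $1_{J_s}$.
\item $\cH$ is identified with the ring of $\Omega$-invariant elements of $\Z[\Lambda]$, and $A\in\cH$ acts on right $K$-invariant functions as $\theta(A)$.
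\end{itemize}
For inert $\tau$, these follow from the statements for $\bU\times\mathbf{GU}$ on dividing by the central element $\varpi$. For ramified $\tau$, our groups $I$ and $K$ are parahoric subgroups enlarged by $T_0$, which removes the torsion from the group of translations.

Put $\alpha=x^t$, $\alpha_w=w(\alpha)$ and $\Alt(f)=\sum_w\sgn(w)w(f)$. Modulo the centre, $t$ is the half-sum of the positive roots $\beta\in\Lambda$ of a root system with Weyl group $\Omega$. If $\tau$ splits, its type is $A_n\times A_{n-1}$. Otherwise it has a factor $C_r$ for the space of dimension $2r+1$ and a factor $B_{r'}$ for the space of dimension $2r'$. Each $\beta$ is the value at $\varpi$ of a nonempty sum of positive absolute coroots, so
\[
\eta_\beta:=\delta(\beta)^{1/2}x^{-\beta}\in q\,\Z[\Lambda].
\]
For $w\ne1$, the quotient $\alpha_w/\alpha$ is a nonempty product of elements $\eta_\beta$. The Weyl denominator formula reads
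\begin{equation}\label{eq:weyl}
\Alt(\alpha^k)=\alpha^k\prod_\beta(1-\eta_\beta^k),\qquad k\in\Z .
\end{equation}
In particular $\Alt(\alpha)$ has leading coefficient $1$. So if $f\in\C[\Lambda]$ and $f\Alt(\alpha)\in\Z[\Lambda]$, then $f\in\Z[\Lambda]$.

\begin{lem}\label{lem:integral}
We have $S_k\in\cH$ for $k\ge0$, and $QS\in1+qX\cH[[qX]]$. All $A_j$, $C_j$, $D_j$ lie in $\cH$.
\end{lem}

\begin{proof}
By \eqref{eq:weyl}, $S_k=\alpha^k\prod_\beta(1+\eta_\beta+\dots+\eta_\beta^k)$. Hence $S_k\equiv\alpha S_{k-1}\pmod{q^k}$ for $k\ge1$. So $(1-\alpha X)S$ belongs to the multiplicative group $1+qX\,\Z[\Lambda][[qX]]$. The same is true of $Q/(1-\alpha X)$. Thus $QS$ and its inverse lie in this group, while $Q$ and $1/S$ are products of $1-\alpha X$ with elements of it. The coefficients of $QS$, $Q$ and $S$ are $\Omega$-invariant.
\end{proof}

\subsection{Iwahori--Hecke operators on cycles}
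Define
\[
\xi_m=Z(t^m).
\]
For $m\ge m_0$ and strictly dominant $\lambda$, let $\xi_m(\lambda)$ be the sum of the distinct $\Gamma_m$-conjugates of $Z(t^{m-1}\lambda)$. By Corollary~\ref{cor:cond}, the stabilizer of $Z(t^{m-1}\lambda)$ in $\Gamma$ lies in $\Gamma_m$. Also
\begin{equation}\label{eq:traces}
\xi_m(t)=\xi_m,\qquad\Tr_{m+k,m}\xi_{m+k}(\lambda)=\xi_m(t^k\lambda).
\end{equation}

\begin{prop}\label{prop:key}
For $m\ge m_0$ there is an $\cH\otimes\C$-linear map $\Phi_m\colon\C[\Lambda]\to M_m\otimes\C$ such that:
\begin{enumerate}[(i)]
\item $\Phi_m(x^\lambda)=\xi_m(\lambda)$ for strictly dominant $\lambda$;
\item if $\chi$ has conductor $m$, then $\Phi_m(f)^\chi$ depends only on $\Alt(f)$.
\end{enumerate}
In particular, if $\Alt(f)=A\Alt(\alpha)$ with $A\in\cH\otimes\C$, then $\Phi_m(f)^\chi=A\,\xi_m^\chi$ for all $\chi$ of conductor $m$.
\end{prop}

\begin{proof}
Let $\phi=1_{H^{\der}t^{m-1}I}$; it is fixed by $\Gamma_m$. Put $\kappa=[N\cap K:N\cap I]$ and
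\[
\Phi_m(f)=\kappa^{-1}\pi\bigl(\phi*\theta(f)*1_K\bigr).
\]
This is $\cH\otimes\C$-linear by the facts recalled above.

(i) We have $I\lambda K=(N\cap I)\lambda K$, so $|I\lambda K/K|=\delta(\lambda)/\kappa$, whereas $|I\lambda I/I|=\delta(\lambda)$. Hence $1_{I\lambda I}*1_K=\kappa\,1_{I\lambda K}$. Next, $\phi*1_{I\lambda K}$ is the sum of the characteristic functions of the sets
\[
h\,t^{m-1}I\lambda K=h\,(H\cap I_m)\,t^{m-1}\lambda K,\qquad h\in H^{\der}/(H^{\der}\cap I_m).
\]
The equality comes from the first part of Corollary~\ref{cor:cond}(i), and the sets are disjoint by its second part. Their union is $H^{\der}(H\cap I_m)t^{m-1}\lambda K$. Since $\det(H\cap I_m)=\Gamma_m$, this union is the $\Gamma_m$-orbit of $H^{\der}t^{m-1}\lambda K$.

(ii) The function $\phi*1_{J_s}$ is a multiple of $1_{H^{\der}t^{m-1}J_s}$. By Lemma~\ref{lem:level}(iii) it is fixed by $\Gamma_{m-1}$, so $\phi^\chi*1_{J_s}=0$. If $f$ is fixed by $s$, then $\phi^\chi*\theta(f)*1_K$ is proportional to
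\[
\phi^\chi*\theta(f)*1_{J_s}*1_K=\phi^\chi*1_{J_s}*\theta(f)*1_K=0 .
\]
Applying this to $f+s(f)$ shows that $\Phi_m(s(f))^\chi=-\Phi_m(f)^\chi$ for every $f$. Therefore $\Phi_m(f)^\chi=d^{-1}\Phi_m(\Alt f)^\chi$.
\end{proof}

The lattice $\Lambda^\Omega$ of central elements is zero unless $\tau$ splits. To work \emph{modulo the centre} means to replace $\Lambda$ by $\Lambda/\Lambda^\Omega$, and $\cH$ and $M$ by their $\Lambda^\Omega$-coinvariants. Then $\cH$ is still the ring of invariant elements of $\Z[\Lambda]$, and the $\alpha_w$ remain distinct.

\begin{cor}\label{cor:free}
Work modulo the centre. Let $\chi$ have conductor $m\ge m_0$, and let $A\in\cH\otimes\C$.
\begin{enumerate}[(i)]
\item If $A\xi_m^\chi=0$, then $A=0$.
\item If $A\xi_m\in M+M_{m-1}\otimes\C$, then $A\in\cH$.
\end{enumerate}
\end{cor}

\begin{proof}
The cycles $\sigma\xi_m(\lambda)$, for $\sigma\in\Gamma/\Gamma_m$ and $\lambda$ strictly dominant, are reduced and have no components in common. This follows from Lemma~\ref{lem:stab}. In the split case one also uses that the $H$-component of an element of $\Sigma$ has determinant $1$ if its determinant lies in $\Gamma$.

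Write $A\Alt(\alpha)=\sum c_\lambda\Alt(x^\lambda)$, the sum being over strictly dominant $\lambda$. By Proposition~\ref{prop:key},
\[
A\xi_m\equiv\sum c_\lambda\xi_m(\lambda)\pmod{M_{m-1}\otimes\C}.
\]
In case (i) all $c_\lambda$ therefore vanish. In case (ii), apply $\sigma-1$ with $\sigma\in\Gamma_{m-1}\setminus\Gamma_m$ to see that all $c_\lambda$ are integers. Then $A\Alt(\alpha)\in\Z[\Lambda]$, so $A\in\cH$.
\end{proof}

\section{The main theorem}\label{sec:proof}

\subsection{The distribution relations}
Let $y_m\in M_m$ be any family, and $\chi$ a character of conductor $k\ge1$. Put
\[
y^\chi(X)=\sum_{i\ge0}(\Tr_{k+i,k}y_{k+i})^\chi X^i=\sum_{i\ge0}y_{k+i}^\chi(qX)^i .
\]

\begin{lem}\label{lem:series}
Let $P=1-\sum_{j\ge1}q^{j-1}P_jX^j$ with $P_j\in\cH$, and let $c\ge1$. Then
\[
\Tr_{m+1,m}y_{m+1}\equiv\sum_{j\ge1}P_j\,y_{m+1-j}\pmod{M_{c-1}}\qquad\text{for all }m\ge c
\]
if and only if $P(X)y^\chi(X)$ is constant for every $\chi$ of conductor $\ge c$. Terms with negative index are read as zero.
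\end{lem}

\begin{proof}
Let $\chi$ have conductor $k\ge c$. For $m<k$ the $\chi$-components of both sides vanish. For $m\ge k$ their difference is $qy^\chi_{m+1}-\sum_jP_jy^\chi_{m+1-j}$. Multiplied by $q^{m-k}$, this is the coefficient of $X^{m+1-k}$ in $P(X)y^\chi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrality is Lemma~\ref{lem:integral}. Part (i) follows from \eqref{eq:field} and Corollary~\ref{cor:cond}(ii).

Let $\chi$ have conductor $k\ge m_0$. By \eqref{eq:traces} we have $\Tr_{k+i,k}\xi_{k+i}=\Phi_k(\alpha^{i+1})$. So Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:cs}
\xi^\chi(X)=S(X)\,\xi_k^\chi .
\end{equation}
For the family in (iii) it follows that $y^\chi(X)=(QS)^{-1}\xi^\chi(X)=Q(X)^{-1}\xi_k^\chi$. Lemma~\ref{lem:series}, with $P=1/S$ and with $P=Q$, proves (ii) and (iii).

For (iv), note that $S_i\in\cH[1/p]$ for all $i\in\Z$ by \eqref{eq:weyl}, and that
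\begin{equation}\label{eq:Sk}
S_i=\sum_ww\Bigl(\frac{\alpha^i}{\prod_\beta(1-\eta_\beta)}\Bigr).
\end{equation}
Hence the matrix $(S_{i-j})_{0\le i,j<d}$ is a product of two Vandermonde matrices in the $\alpha_w^{\pm1}$ and a diagonal matrix. Its determinant is nonzero, even modulo the centre. Taking cofactors and clearing a power of $p$, we find $B_0,\dots,B_{d-1}\in\cH$ such that the elements
\[
f=\sum_iB_i\alpha^i,\qquad s_j=\frac{\Alt(\alpha^{j+1}f)}{\Alt(\alpha)}=\sum_iB_iS_{i+j}
\]
satisfy
\begin{equation}\label{eq:zeros}
s_{-1}=s_{-2}=\dots=s_{1-d}=0,\qquad\Delta:=s_0\ne0\text{ modulo the centre}.
\end{equation}
Write $Q=\sum Q_jX^j$. The sequence $(s_j)$ satisfies the linear recurrence defined by $Q$, so \eqref{eq:zeros} gives $\sum_{j\ge0}s_jX^j=\Delta/Q$.

Put $z_m=\Phi_m(\alpha f)$ for $m\ge m_0$. It lies in $M_m$, and $\Tr_{m+i,m}z_{m+i}=\Phi_m(\alpha^{i+1}f)$. For $\chi$ of conductor $k\ge m_0$ we get $z^\chi(X)=\Delta Q(X)^{-1}\xi_k^\chi$. Hence $z_m\equiv\Delta y_m\pmod{M_{m_0-1}}$. By Corollary~\ref{cor:free}(i), $z_m^\chi\neq0$ for all $\chi$ of conductor $m$, so the stabilizer of $z_m$ in $\Gamma$ is $\Gamma_m$.

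By (iii), the difference of the two sides in (iv) lies in $M_{m_0-1}$. For $m\ge m_0+d-1$, its image under $\Tr_{m,m_0}$ is
\[
\sum_{j=0}^dQ_j\Tr_{m+1-j,m_0}z_{m+1-j}=\Phi_{m_0}\bigl(\alpha^{m+2-m_0}f\,Q(\alpha^{-1})\bigr)=0 .
\]
On $M_{m_0-1}$ this trace is multiplication by $q^{m-m_0}$, so the difference is zero.
\end{proof}

\subsection{All relations at an inert prime}
In this subsection $\tau$ is inert. The set $G^+/K$ consists of pairs of lattices in $V_\tau$ and $W_\tau$, each satisfying $\cL^\vee=\varpi^{-\nu}\cL$, with $\nu=0$ in odd dimension and $\nu\in\{0,1\}$ in even dimension. The pair $\lambda K$ is spanned by $e_1$ and vectors $\varpi^{-\lambda_i}f_i$, $\varpi^{\lambda_i+\nu}f_i^*$. Here $\lambda$ is dominant exactly when all $\lambda_i\ge0$ and $\lambda_i\ge\lambda_{i-2}$.

The next lemma is a Cartan decomposition of the kind found in \cite{KaMuSu,Kho}. We include a proof that covers both values of $\nu$.

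\begin{lem}\label{lem:cartan}
Every $H$-orbit in $G^+/K$ contains $\lambda K$ for some dominant $\lambda$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $(\cL,\cL')$ be a pair and $e=e_{n+1}$. Define $\lambda_n$ by $\pair{\cL}{e}=\varpi^{-\lambda_n}\cO_{E_\tau}$. Then $\varpi^{\lambda_n+\nu}e\in\cL$, so $2\lambda_n+\nu\ge0$, and hence $\lambda_n\ge0$.

Since $\cL$ is spanned by isotropic vectors, there is an isotropic $v\in\varpi^{\lambda_n}\cL$ with $v-e\in V_n$. Choose it so that the fractional ideal $\pair{v-e}{\cL'}$ is as large as possible. By Witt's theorem we may move $v-e$ to $e_n$, so that $v=f_n$. The vectors $\varpi^{-\lambda_n}f_n$ and $\varpi^{\lambda_n+\nu}e$ span an orthogonal summand of $\cL$. This summand is also spanned by $\varpi^{-\lambda_n}f_n$ and $\varpi^{\lambda_n+\nu}f_n^*$. Its complement $\cL''$ lies in $V_{n-1}$. By induction, an element of $\bU(V_{n-1})$ puts $(\cL',\cL'')$ in dominant form.

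It remains to see that $\lambda_n\ge\lambda_{n-2}$ when $n\ge3$. Otherwise $v'=f_n+\varpi^{\lambda_n-\lambda_{n-2}}f_{n-2}$ is another candidate for $v$, and $\pair{v'-e}{\varpi^{-\lambda_{n-1}}f_{n-1}}$ has valuation less than $-\lambda_{n-1}$. As $\pair{e_n}{\cL'}=\varpi^{-\lambda_{n-1}}\cO_{E_\tau}$, this contradicts the choice of $v$.
\end{proof}

\begin{lem}\label{lem:M0}
The $\cH$-module $M_0=C_c(H\backslash G^+/K,\Z)$ is free with basis $\xi_0=1_{HK}$.
\end{lem}

\begin{proof}
Let $\lambda,\lambda'$ be dominant. The value of $1_{HK}*1_{K\lambda K}$ at $\lambda'$ is the number of $h\in H/(H\cap K)$ with $h^{-1}\lambda'\in K\lambda K$. Let $\omega_k=f_k\wedge f_{k+2}\wedge\cdots$ be the basis of the top exterior power of $\cF_k$. For $g\in K\lambda K$, the vector $\varpi^{\lambda_k+\lambda_{k+2}+\cdots}g\omega_k$ is integral.

Suppose such an $h$ exists. Then $\lambda$ and $\lambda'$ have the same $\nu$, and evaluating $\Theta_k$ at $h^{-1}\lambda'$ gives
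\[
\lambda'_k+\lambda'_{k+1}+\dots+\lambda'_n\le\lambda_k+\lambda_{k+1}+\dots+\lambda_n\qquad\text{for all }k.
\]
These conditions define a partial order in which each element has finitely many predecessors. They also show that the orbits in Lemma~\ref{lem:cartan} are distinct.

If $\lambda'=\lambda$, then all $h^{-1}\omega_k$ are integral. Suppose that $h^{-1}e_i$ is integral for $i>k$. Contracting $h^{-1}\omega_k$ with $h^{-1}e_{k+2},h^{-1}e_{k+4},\dots$ shows that $h^{-1}f_k$, and so $h^{-1}e_k$, is integral. By descending induction $h\in K$. Thus $A\mapsto A\xi_0$ is unitriangular in the bases $1_{K\lambda K}$ and $1_{H\lambda K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:M0} give \eqref{eq:pres} and the uniqueness of $A'_m$.

Let $m\ge1$. By Lemma~\ref{lem:cartan} and Corollary~\ref{cor:cond}(iii), $M_m/M_{m-1}$ is spanned by the $\Gamma$-conjugates of the $\xi_m(\lambda)$. For inert $\tau$, the lattice $\Lambda$ is the weight lattice of the root system of Section~\ref{subsec:poly}. So $A=\Alt(x^\lambda)/\Alt(\alpha)$ is a Laurent polynomial by the Weyl character formula, and it lies in $\cH$. Proposition~\ref{prop:key} gives $\xi_m(\lambda)\equiv A\xi_m\pmod{M_{m-1}}$. Hence the map
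\[
\cH[\Gamma/\Gamma_m]\big/(\Tr_{m,m-1})\longrightarrow M_m/M_{m-1},\qquad1\longmapsto\xi_m,
\]
is surjective. Suppose an element of $\cH[\Gamma/\Gamma_m]$ maps to zero. By Corollary~\ref{cor:free}(i) it is killed by every character of conductor $m$. So it is $\Gamma_{m-1}$-invariant, and thus a multiple of $\Tr_{m,m-1}$. The map is therefore bijective.

Let $\widetilde M$ be the module defined by the stated generators and relations, and let $\widetilde M_m$ be generated by $\xi_0,\dots,\xi_m$. The bijection above factors through a surjection onto $\widetilde M_m/\widetilde M_{m-1}$. Starting from Lemma~\ref{lem:M0}, induction shows that $\widetilde M_m\to M_m$ is bijective for all $m$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $K\subset G$ be any compact open subgroup. Let $\mathfrak k\subset\Lie G$ be a small lattice with $\exp\mathfrak k\subset K$, and let $0\ne\iota\in E_\tau^-$. A cycle with $\tau$-component $g$ is fixed by $\exp\tr(\Lie H\cap\Ad(g)\mathfrak k)$. Suppose the conductors are unbounded. Then there are $g_i$ such that $\iota^{-1}\tr$ maps $\Lie H\cap\Ad(g_i)\mathfrak k$ into $\varpi^i\cO$.

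Extend this linear form to $\Lie G$ so that it maps $\Ad(g_i)\mathfrak k$ into $\varpi^i\cO$. Under the trace pairing, the extension corresponds to self-adjoint operators $Y_i$ on $V_\tau$ and $Y'_i$ on $W_\tau$. Their conjugates by $g_i^{-1}$ tend to $0$, and the compression of $Y_i$ to $W_\tau$ is $1-Y_i'$. Let $e$ span $W_\tau^\perp$. By Cramer's rule,
\[
\sum_{j\ge0}\frac{\pair{Y_i^je}{e}}{\pair ee}X^{-j-1}=\frac{\det(X-1+Y'_i)}{\det(X-Y_i)}\longrightarrow\frac{(X-1)^n}{X^{n+1}}
\]
coefficientwise. So the Gram matrices of $e,Y_ie,\dots,Y_i^ne$ converge to a matrix with $(-1)^n\pair ee$ on the antidiagonal and zeros below it.

The isometry class of a nondegenerate hermitian matrix is locally constant, so the limit is a Gram matrix for $V_\tau$. If $n$ is odd, $V_\tau$ is therefore split. If $n$ is even, $V_\tau$ is the sum of a split space and a line isometric to $E_\tau e$, so $W_\tau$ is split. In both cases $G$ is quasi-split.
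\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Work modulo the centre. Increase $c$ so that $c>m_0$ and both congruences hold for $m\ge c$. Put $P=1-\sum q^{j-1}P_jX^j$ and $1/(PS)=\sum q^jD'_jX^j$, with $D'_j\in\cH[1/p]$. By Lemma~\ref{lem:series}, $(y')^\chi(X)=P(X)^{-1}\xi_k^\chi$ for $\chi$ of conductor $k\ge c$. Comparing with \eqref{eq:cs}, we find
\begin{equation}\label{eq:yprime}
\varepsilon_m:=y'_m-\sum_{j=0}^{m-c}D'_j\,\xi_{m-j}\in M_{c-1}\otimes\Q\qquad(m\ge c).
\end{equation}
Take $m=c+j$ and apply Corollary~\ref{cor:free}(ii) to $D'_j\xi_c$. By induction on $j$, all $D'_j$ lie in $\cH$. Hence $PS\in\cH[[qX]]$.

The series $PS$ and $QS$ therefore converge at $X=\alpha^{-1}$ in the $p$-adic completion of $\Z[\Lambda]$, and the value of $QS$ is a unit by Lemma~\ref{lem:integral}. From $P\cdot QS=Q\cdot PS$ we get $P(\alpha^{-1})=0$. By $\Omega$-invariance, $P$ vanishes at the $d$ distinct elements $\alpha_w^{-1}$. So $r\ge d$.
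\end{proof}

\section{The case of threefolds}\label{sec:three}
Let $n=2$ and let $\tau$ be inert. Put $Z(a,j)=Z(t_V^at_W^j)$. By Lemma~\ref{lem:cartan} and Corollary~\ref{cor:cond}(iii), the $Z(a,j)$ with $a,j\ge0$ represent the $\Gamma$-orbits of irreducible cycles, and $Z(a,j)$ has conductor $\min(a,j)$. It lies on $\Sh_K$ exactly when $j$ is even.

Recall from \cite[\S2.6]{BBJ} that the tree of $V_\tau$ has valencies $q^3+1$ and $q+1$, and contains the $(q+1)$-regular tree of $W_\tau$. For the pair $t_V^at_W^jK$, the lattice in $V_\tau$ is $2a$ edges from the nearest point of the subtree, and this point is $j$ edges from the lattice in $W_\tau$. Write $\alpha=\alpha_V\alpha_W$. Then
\[
T_V=\alpha_V+q^4\alpha_V^{-1},\qquad T_W=\alpha_W+q\alpha_W^{-1},\qquad\eta_V=q^4\alpha_V^{-2},\qquad\eta_W=q\alpha_W^{-2}.
\]
Put $[k]_V=\alpha_V^{k-1}(1-\eta_V^k)/(1-\eta_V)$, and define $[k]_W$ in the same way. Then
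\[
\Alt(\alpha_V^a\alpha_W^j)=[a]_V[j]_W\Alt(\alpha).
\]

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(i) We have $z_m=\Phi_m(\alpha f)$ with $f=\alpha_V^2-q^3\alpha_W^2$. For this $f$,
\[
s_j=[j+3]_V[j+1]_W-q^3[j+1]_V[j+3]_W .
\]
Since $[0]_V=[0]_W=0$, $[-1]_V=-q^{-4}$ and $[-1]_W=-q^{-1}$, condition \eqref{eq:zeros} holds, with $\Delta=T_V^2-q^3T_W^2$. The rest of the proof of Theorem~\ref{thm:main}(iv) applies unchanged, and
\[
Q=1-T_VT_WX+(qT_V^2+q^4T_W^2-2q^5)X^2-q^5T_VT_WX^3+q^{10}X^4 .
\]

(ii) By Section~\ref{subsec:heckecycles}, the $\cH[\Gamma]$-module of all special cycles is a direct sum of copies of $M$. Adding the components, we may assume $\zeta_m\in M\otimes\Q$. Then $\zeta_m$ is a multiple of a conjugate of some $Z(a_m,j_m)$, with $j_m$ even and $\min(a_m,j_m)=m$. If $\chi$ has conductor $c\ge1$ and $a,j\ge c$, Proposition~\ref{prop:key} shows that $Z(a,j)^\chi$ is a nonzero multiple of
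\[
[a-c+1]_V\,[j-c+1]_W\,\xi_c^\chi .
\]

Suppose that some $P_i$ is nonzero, with $i$ minimal. If $i\ge1$, a character of conductor $m+1-i$ contradicts Corollary~\ref{cor:free}(i). So $P_0\ne0$. Put $k_m=j_m-m+1\ge1$. Taking $\chi$ of conductor $m$, we see that $P_1/P_0$ is a nonzero scalar times
\[
\frac{[a_{m+1}-m+1]_V}{[a_m-m+1]_V}\cdot\frac{[k_{m+1}+1]_W}{[k_m]_W}.
\]
So the second factor is independent of large $m$, up to scalars. For positive $k\ne k'$, the degree and the zeros and poles of $[k']_W/[k]_W$ determine $k$ and $k'$. Hence either $k_m$ is eventually constant, or $k_{m+1}=k_m-1$ for all large $m$. The first is impossible because $j_m$ is even, and the second because $k_m\ge1$.

(iii) Identify $M_0$ with $\cH$ by Lemma~\ref{lem:M0}. Counting neighbours in the two trees shows that the sum of the $\Gamma$-orbit of $Z(a,j)$ is $p_a\,p'_j$, where $p_0=p'_0=1$ and
\begin{align*}
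p_1&=t_{1,0}-t_{0,1},&p_2&=T_Vp_1-(q^4-q^2),&p_{a+1}&=T_Vp_a-q^4p_{a-1}\quad(a\ge2),\\
p'_1&=T_W,&p'_2&=T_Wp'_1-(q+1),&p'_{j+1}&=T_Wp'_j-qp'_{j-1}\quad(j\ge2).
\end{align*}
Solving these recurrences gives, for $m\ge1$,
\[
\Tr_{m,0}\xi_m=\sum_ww\Bigl(\frac{\cE\alpha^m}{(1-\eta_V)(1-\eta_W)}\Bigr),\qquad
\cE=\Bigl(1-\frac1{\alpha_W^2}\Bigr)\Bigl(1-\frac{\alpha_W^2}{\alpha_V}\Bigr)\Bigl(1-\frac{q^2}{\alpha_V\alpha_W^2}\Bigr).
\]

Suppose equality holds for all large $m$, and keep the notation of \eqref{eq:yprime}; we saw that the $D'_j$, and hence the $\varepsilon_m$, are integral. Then $R=P\cdot\sum_{m\ge c}(\Tr_{m,0}y'_m)X^m$ is a polynomial over $\cH$. With $S^0=\sum_{m\ge c}(\Tr_{m,0}\xi_m)X^m$, equation \eqref{eq:yprime} gives
\[
R=\frac{QS^0}{QS}+P\sum_{m\ge c}(\Tr_{m,0}\varepsilon_m)X^m .
\]
Here $QS^0$ is a polynomial, and $\Tr_{m,0}\varepsilon_m$ is divisible by $q^{m-c}$. So we may evaluate $p$-adically at $X=\alpha^{-1}$, where $P$ vanishes. Using \eqref{eq:Sk}, we get $R(\alpha^{-1})=\alpha^c\cE$.

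Thus $\cE$ is a polynomial in $T_V$, $T_W$ and $\alpha^{-1}$. These three functions take the same values at $(\alpha_V,\alpha_W)=(q^{5/2},1)$ and at $(q^{3/2},q)$. But $\cE$ vanishes at the first point and not at the second, a contradiction.
\end{proof}

\section{Norm-Compatible Families}\label{sec:norm}
We return to general $n$ and $\tau$. Let $\mathcal R$ be a commutative $\cH$-algebra with a unit $a$ such that $Q(a^{-1})=0$. An example is the ring of $p$-adic integers attached to an ordinary system of Hecke eigenvalues, with $a$ the unit root. Put
\[
b_j=\sum_{i=j+1}^dq^{i-1-j}a^{j-i}C_i,\qquad\widetilde z_m=a^{-m}\sum_{j=0}^{d-1}b_j\,z_{m-j}\in M_m\otimes_\cH\mathcal R .
\]

\begin{cor}
For all $m\ge m_0+d-1$ one has $\Tr_{m+1,m}\widetilde z_{m+1}=\widetilde z_m$.
\end{cor}

\begin{proof}
We have $b_0=1$, $b_d=0$ and $ab_{j-1}=C_j+qb_j$. By Theorem~\ref{thm:main}(iv),
\[
a^{m+1}\Tr_{m+1,m}\widetilde z_{m+1}=\sum_{j=1}^d(C_j+qb_j)\,z_{m+1-j}=a^{m+1}\widetilde z_m.\qedhere
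\]
\end{proof}

At unramified primes, norm-compatible families are already provided by \cite{Loe,Bou19}. The corollary obtains them by the stabilization procedure of \cite[\S5]{BBJ}, and it applies at ramified primes as well.

\end{document}
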